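\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\se}{\mathsf e}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal decay of the Weyl curvature]
{Optimal curvature decay for Einstein manifolds with Weyl tensor in $L^p$}
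\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^n,g)$ be a complete manifold with $\Ric=-(n-1)g$, an essential set and
Weyl tensor $W\in L^p$. We determine, for every $n\ge4$ and every finite $p$, what
decay of $W$ follows. If $n\ge5$ and $p\le\frac{n-1}2$, then
$|W|\le Ce^{-(n-1)\rho}$, and this rate is exact unless $g$ is hyperbolic. If
$p\le1$, then $g$ is hyperbolic. In all other cases $W$ can decay arbitrarily slowly.
This settles the critical exponent and the low dimensions left open by Gicquaud, Ji
and Shi. At the critical exponent the estimate is local at infinity and needs no
pointwise assumption on the curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bando, Kasue and Nakajima \cite{BKN} showed that a complete Ricci-flat manifold with
Euclidean volume growth and curvature in $L^{n/2}$ is asymptotically locally
Euclidean; see also \cite{CT}. This paper concerns the corresponding question for a
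negative Einstein constant. Throughout, \emph{Einstein} means $\Ric=-(n-1)g$. The Weyl
tensor is then $W=\Rm-\mathbf K$, where $\mathbf K$ is the tensor of constant
curvature $-1$.

Some assumption on the ends is needed. The product of a noncompact hyperbolic surface
of finite area and a closed hyperbolic $(n-2)$-manifold, suitably scaled, is Einstein
and has finite volume, while $|W|$ is a nonzero constant. The usual assumption is the
following one \cite{BM,GJS}.

\begin{defn}
An \emph{essential set} in a complete noncompact manifold $(X,g)$ is a compact, totally
convex domain $\bD$ with smooth strictly convex boundary, outside which the sectional
curvature is negative.
\end{defn}

The distance $\rho$ to $\bD$ is then smooth outside $\bD$, and there
$g=d\rho^2+g_\rho$ on $[0,\infty)\times\partial\bD$ \cite{BM}. Conformal
compactifications are constructed in \cite{BG,HQS} when $W$ is known to decay
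exponentially. Gicquaud, Ji and Shi \cite[Theorem 1.2]{GJS} derived such decay from the
condition $W\in L^p$, for $n\ge7$ and $1<p<\frac{n-1}2$. They left the exponent
$p=\frac{n-1}2$ open. They reached it, and the dimensions $5$ and $6$, only for metrics
assumed to be $C^{2,\mu}$ conformally compact \cite[Theorem 3.3]{GJS}. Our main result
covers all $n$ and $p$.

\begin{thm}\label{main}
Let $n\ge4$ and $0<p<\infty$. Let $(X^n,g)$ be a connected complete noncompact Einstein
manifold with an essential set and with $\int_X|W|^p\,dV<\infty$.
\begin{enumerate}
\item[(a)] If $n\ge5$ and $p\le\frac{n-1}2$, then
\begin{equation}\label{decay}
|\nabla^kW|\le C_k\,e^{-(n-1)\rho}\qquad\text{for all }k\ge0 .
\end{equation}
Unless $W\equiv0$, the function $|W|$ is not $o(e^{-(n-1)\rho})$.
\item[(b)] If $p\le1$, then $W\equiv0$.
\item[(c)] In the remaining cases, namely $n\ge5$, $p>\frac{n-1}2$ and $n=4$, $p>1$, no
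rate of decay holds. For every positive function $\omega$ tending to $0$ at infinity
there is a complete negatively curved Einstein metric on $\bR^n$ with $W\in L^p$ and
$\limsup_{\rho\to\infty}|W|/\omega(\rho)=\infty$.
\end{enumerate}
\end{thm}

In case (a) the metric also has a smooth conformal compactification with locally
conformally flat boundary (Theorem \ref{compact}). In the arXiv version of \cite{GJS}
the rate is printed as $e^{-(n+1)\rho}$. Example \ref{soliton} shows that it has to be
read as $e^{-(n-1)\rho}$; the shift occurs in Lemma 3.2 of that paper.

Estimate \eqref{decay} comes from a more general statement, which does not require an
essential set.

\begin{defn}
A \emph{convex end} is a product $\cE=[0,\infty)\times U$ with a smooth Einstein metric
$g=d\rho^2+g_\rho$ such that $\partial_\rho g_\rho\ge0$. Here $U$ is any
$(n-1)$-manifold without boundary. We write $\Sigma_t=\{t\}\times U$ and
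$\cE_K=[0,\infty)\times K$.
\end{defn}

The slices need not be compact or complete. The curvature is not assumed to be negative,
or even bounded.

\begin{thm}\label{local}
Let $\cE$ be a convex end of dimension $n\ge5$. Assume either that
$W\in L^{\frac{n-1}2}(\cE)$, or that $W\in L^p(\cE)$ for some
$p\in(\frac{n-1}2,\infty)$ and
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\ e^{(5-n)t}\int_{\Sigma_t}|W|^2=0 .
\end{equation}
Then \eqref{decay} holds on $\cE_K$ for every compact $K\subset U$, with constants
depending on $K$.
\end{thm}

The slices grow like $e^{(n-1)t}$, so \eqref{liminf} is a weak form of
$|W|=o(e^{-2\rho})$. The rate $e^{-2\rho}$ is that of a generic Graham--Lee metric
\cite{GL}. Thus there is a gap between the rates $2$ and $n-1$.

We now outline the proof. The argument of \cite{GJS} rests on a spectral gap of size
$\frac{(n-5)^2}4$ for the second order equation of $W$. This leaves no room when $n=5$
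or $p=\frac{n-1}2$. We use the first order Bianchi identities instead, through the
stress-energy tensor of $W$. This tool is familiar for Yang--Mills fields \cite{Pr},
harmonic forms \cite{DX} and curvature tensors \cite{DLW}. Because $W$ is trace-free,
the resulting identity is coercive for exactly the rates between $2$ and $n-1$.

At the rate $2$ the identity no longer controls the tangential part of $W$, and the
cubic error cannot be absorbed directly. The main step, Proposition \ref{critical},
bounds this error by the components that are still controlled, using transport equations
along the normal geodesics. Energy identities are paired with transport equations in a
similar spirit in \cite{CK}. The pointwise bound then follows from the refined Kato
inequality, which is also used in \cite{BKN,GJS}.

Section \ref{secBasic} contains the integral estimates and Section \ref{secPoint} the
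pointwise ones. Section \ref{secApp} deals with conformal compactness, rigidity and
static metrics. The examples are constructed in Section \ref{secEx}.

\section{Basic estimates}\label{secBasic}

The goal of this section is the sharp $L^2$ estimate of Proposition \ref{sharpL2}. Put
$m=n-1\ge3$, and let $\cE$ be a convex end with $W\in L^p(\cE)$ for some
$p\in[\frac m2,\infty)$. All estimates are made on a set $\cE_K$, with $K$ compact and
arbitrary. Constants may depend on $g$ and $K$, and $o(1)$ refers to $\rho\to\infty$.

We use orthonormal frames with $e_0=\nu=\nabla\rho$. Latin indices run from $1$ to $m$,
Greek ones from $0$ to $m$, and repeated indices are summed. Set
\[
S=\nabla^2\rho\ge0,\qquad H=\tr S,\qquad Z=S-g_\rho,
\]
\[
E_{ij}=W_{0i0j},\qquad B_{ijk}=W_{0ijk},\qquad F_{ijkl}=W_{ijkl}.
\]
We regard $S,Z,E,B,F$ as tensors on $\cE$ that vanish when an argument is $\nu$. The
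Riccati equation reads
\begin{equation}\label{riccati}
\nabla_\nu Z+2Z+Z^2=-E .
\end{equation}
Since $\tr E=0$, its trace gives $\partial_\rho(H-m)\le-2(H-m)$. Hence on $\cE_K$
\begin{equation}\label{area}
H\le m+Ce^{-2\rho},\qquad |S|\le C,\qquad
\mathrm{Area}(\Sigma_t\cap\cE_K)\le Ce^{mt}.
\end{equation}

We first show that the geometry is bounded. The next lemma is a version of Klingenberg's
lifting argument.

\begin{lem}\label{injrad}
Let $q\in U$, $t\ge1$ and $0<2r<\inj(1,q)$. Suppose that for each $s\in[1,t]$ the closed
ball of radius $3r$ about $(s,q)$ is a compact subset of $(0,\infty)\times U$ on which
$|\sec|\le r^{-2}$. Then $\inj(t,q)\ge r$.
\end{lem}

\begin{proof}
The map $\exp_{(s,q)}$ is nonsingular on the ball of radius $3r$. If the claim fails,
there is therefore a geodesic loop $c_t$ at $(t,q)$ of length less than $2r$. Translate
it in $\rho$ to loops $c_s$ based at $(s,q)$. These are no longer than $c_t$, because
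$g_\rho$ is nondecreasing. Lift $c_s$ by $\exp_{(s,q)}$, starting from the origin. The
endpoint of the lift is continuous in $s$ and is mapped to $(s,q)$. So the set of $s$
for which it is the origin is open and closed in $[1,t]$. This set contains $1$ but not
$t$, a contradiction.
\end{proof}

\begin{lem}\label{tozero}
On $\cE_K\cap\{\rho\ge1\}$ the curvature is bounded and the injectivity radius is bounded
below. For small $r_0>0$ and all $k\ge0$,
\begin{equation}\label{elliptic}
|\nabla^kW|(x)\le C_k\|W\|_{L^2(\cB(x,r_0))}=o(1).
\end{equation}
\end{lem}

\begin{proof}
Let $U'\supset K$ be open and relatively compact, and put
$\delta(q)=\min\{1,d_{g_0}(q,U\setminus U')\}$. Suppose that $\delta^2|\Rm|$ is unbounded.
Let $x_i=(t_i,q_i)$ maximize it on $[0,i]\times\overline{U'}$, and define $r_i$ by
$|\Rm|(x_i)=\frac14r_i^{-2}$. Then $t_i\to\infty$, $r_i/\delta(q_i)\to0$, and
\[
|\Rm|\le r_i^{-2}\quad\text{on }[0,t_i]\times\cB_{g_0}(q_i,\delta(q_i)/2).
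\]
Fix a small $\tau>0$. Choose $s_i\in[t_i-2\tau,t_i-\tau]$ with
$\int_{\Sigma_{s_i}}|W|^p\to0$, and let $y_i=(s_i,q_i)$. The projection onto $(U,g_0)$
does not increase lengths, so Lemma \ref{injrad} gives $\inj(y_i)\ge r_i$ for large $i$.

A subsequence of $(\cE,r_i^{-2}g,y_i)$ thus converges smoothly to a complete Ricci-flat
manifold. By \eqref{area}, the functions $(\rho-s_i)/r_i$ converge in $C^1$ to a function
$b$ with parallel unit gradient. The rescaling multiplies $\int_{\Sigma_{s_i}}|W|^p$ by
$r_i^{2p-m}\le1$. The curvature of the limit therefore vanishes on $\{b=0\}$, and hence
everywhere, since $\nabla b$ is a Killing field. Consequently the volume of
$\cB(y_i,r_i/2)$ is asymptotically the Euclidean one.

Translation by $t_i-s_i$ does not decrease volumes, and it increases lengths by a factor
at most $e^{C\tau}$. So $\cB(x_i,e^{C\tau}r_i/2)$ has at least $e^{-nC\tau}-o(1)$ times
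the Euclidean volume. Now recall Anderson's $\eps$-regularity theorem \cite{An}: given
$\eps>0$ there is $\kappa>0$ such that a relatively compact Einstein ball of radius $r$,
with $|\Ric|\le\kappa r^{-2}$ and at least $1-\kappa$ times the Euclidean volume, has
$|\Rm|\le\eps r^{-2}$ at its center. For $\eps=\frac1{32}$ and $\tau$ small, this
contradicts the definition of $r_i$.

So the curvature is bounded on every $\cE_K$, and Lemma \ref{injrad} bounds the
injectivity radius. In harmonic charts of a fixed size all derivatives of the Einstein
metric $g$ are then bounded. Interior estimates for the standard equation
\begin{equation}\label{laplace}
\Delta W+2mW=W*W
\end{equation}
(see \cite{BG}) give the inequality in \eqref{elliptic}. Its right side tends to zero
because $W$ is bounded and lies in $L^p$.
\end{proof}

\begin{lem}\label{rho}
On $\cE_K$ we have $|Z|=o(1)$ and $|\nabla^k\rho|\le C_k$ for $k\ge1$. If
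$\chi\in C^\infty(U)$ is extended independently of $\rho$, then
$|\nabla\chi|+|\nabla^2\chi|\le Ce^{-5\rho/6}$.
\end{lem}

\begin{proof}
The eigenvalues of $Z$ are at least $-1$, so \eqref{riccati} gives
\begin{equation}\label{Zode}
\partial_\rho|Z|\le-|Z|+|E| .
\end{equation}
Hence $|Z|=o(1)$. For a tensor $Q$, let $S\cdot Q$ be the sum of the tensors obtained by
applying $S$ to one argument. If $Q$ is tangential of rank $k$, then
$\langle S\cdot Q,Q\rangle=(k+o(1))|Q|^2$.

Let $k\ge3$ and assume that the derivatives of $\rho$ of orders $1,\dots,k-1$ are bounded.
Differentiate $|\nabla\rho|^2=1$ and commute derivatives. After $k-1$ differentiations we
see that the components of $\nabla^k\rho$ with an index $0$ are bounded. After $k$
differentiations we get $\nabla_\nu\nabla^k\rho+S\cdot\nabla^k\rho=O(1)$, which bounds
the tangential part.

In the same way, $\langle\nabla\chi,\nu\rangle=0$ gives
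$\nabla_\nu\nabla\chi=-S\nabla\chi$ and
$\nabla_\nu\nabla^2\chi+S\cdot\nabla^2\chi=O(|\nabla\chi|)$. The first equation gives the
estimate for $\nabla\chi$ and $\nabla^2\chi(\nu,\cdot)$. The second gives it for the
tangential part of $\nabla^2\chi$.
\end{proof}

For the rest of this section $m\ge4$. We draw two consequences from the Bianchi
identities. The first is a transport inequality. Put
\[
\Psi=(E,B),\qquad \psi=|\Psi|+|\nabla\Psi|,\qquad \phi=(|F|^2+|Z|^2)^{1/2}.
\]

\begin{lem}\label{transport}
For large $\rho$ we have $\partial_\rho(\phi^3)\le-\frac{11}2\phi^3+C\psi^3$.
\end{lem}

\begin{proof}
The second Bianchi identity says that
$(\nabla_0W)_{ijkl}=(\nabla_iW)_{0jkl}-(\nabla_jW)_{0ikl}$. Moreover
\[
(\nabla_iW)_{0jkl}=(\nabla_iB)_{jkl}-S_{ia}F_{ajkl}+S_{ik}E_{jl}-S_{il}E_{jk}.
\]
Hence $|\nabla_\nu F+2F|\le C(|Z||F|+\psi)$. Together with \eqref{riccati} this gives
$\partial_\rho(\phi^3)\le-(6-C|Z|)\phi^3+C\phi^2\psi$. Now apply Young's inequality.
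\end{proof}

The tensor $F$ is an algebraic curvature tensor in dimension $m$ with Ricci contraction
$-E$. If $A$ is its Weyl part, then
\[
|F|^2=|A|^2+\tfrac4{m-2}|E|^2,\qquad |W|^2=|F|^2+4|B|^2+4|E|^2 .
\]
Define
\[
\sa=\tfrac14|A|^2,\qquad \sfb=(m-3)|B|^2,\qquad \se=\tfrac{m-3}{m-2}|E|^2 .
\]
The sum $\sa+\sfb+\se$ is comparable to $|W|^2$. Fix $\chi\in C_c^\infty(U)$ with
$0\le\chi\le1$, and put $w=\chi^{6m}$.

\begin{lem}\label{fluxlem}
We have
\begin{equation}\label{flux}
\frac d{dt}\int_{\Sigma_t}w(\sa-\se)
=\int_{\Sigma_t}w\big((m-4)\sa+\sfb+m\,\se\big)+\cR(t),
\end{equation}
where
\begin{equation}\label{error}
|\cR(t)|\le C\int_{\Sigma_t}\big(w|Z||W|^2+|\nabla w||B||W|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $T_{\alpha\beta}=\frac14|W|^2g_{\alpha\beta}
-W_{\alpha\gamma\mu\sigma}W_{\beta\gamma\mu\sigma}$. Since $W$ is divergence free and
satisfies the second Bianchi identity,
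\[
\nabla_\alpha(W_{\alpha\gamma\mu\sigma}W_{\beta\gamma\mu\sigma})
=\tfrac12W_{\alpha\gamma\mu\sigma}
(\nabla_\alpha W_{\beta\gamma\mu\sigma}-\nabla_\gamma W_{\beta\alpha\mu\sigma})
=\tfrac14\nabla_\beta|W|^2 .
\]
Thus $\divg T=0$. We have $T_{00}=\frac14|W|^2-|B|^2-2|E|^2=\sa-\se$ and
$|T_{0i}|\le C|B||W|$. Also $\tr T=\frac{m-3}4|W|^2=(m-3)\sa+\sfb+(m-1)\se$, so that
$T_{ii}=(m-4)\sa+\sfb+m\,\se$. It remains to integrate
\[
\divg\big(wT(\nu,\cdot)\big)=wT_{ii}+w\langle T,Z\rangle+T(\nu,\nabla w)
\]
between two slices.
\end{proof}

After multiplication by $e^{\lambda t}$, the main term of \eqref{flux} becomes
\begin{equation}\label{coercive}
(\lambda+m-4)\,\sa+\sfb+(m-\lambda)\,\se .
\end{equation}
This is positive definite exactly when $4-m<\lambda<m$. Hypothesis \eqref{liminf}
corresponds to the left endpoint of this interval. The next proposition moves us into
its interior.

\begin{prop}\label{critical}
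If \eqref{liminf} holds, then $\int_\cE we^{\lambda_0\rho}|W|^2<\infty$ for some
$\lambda_0\in(4-m,m)$.
\end{prop}

\begin{proof}
Write $[f](t)=e^{(4-m)t}\int_{\Sigma_t}wf$, so that $[f]'=[\partial_\rho f+(4-m+H)f]$.
Throughout the proof $t$ is large. As $\chi^{6m-2}\le w^{2/3}$, Young's inequality gives
\[
|\nabla w||B||W|\le\eps w|B|^2+C_\eps\big(w|W|^3+|\nabla\chi|^6\big).
\]
Here $|\nabla\chi|^6\le Ce^{-5\rho}$. Also $|Z||W|^2+|W|^3\le C\phi^3+o(1)|\Psi|^2$. So
Lemma \ref{fluxlem}, Lemma \ref{transport} and \eqref{area} yield, for some $c>0$,
\begin{align}
[\sa-\se]'&\ge c\,[|\Psi|^2]-C_1[\phi^3]-Ce^{-t},\label{i1}\\
[\phi^3]'&\le-[\phi^3]+C[\psi^3].\label{i2}
\end{align}

We claim that, uniformly in $R>t$,
\begin{equation}\label{i3}
\int_t^R[\psi^3]\le o(1)\int_{t-1}^R[|\Psi|^2]+Ce^{-t}.
\end{equation}
Fix a small $r_0\le\frac12$. For $x=(s,q)$ with $q\in\supp\chi$, let $\cB_x$ be the closed
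ball of radius $r_0$ about $(s-r_0,q)$. It contains $x$ and lies in
$\{s-1\le\rho\le s\}$. By Lemmas \ref{tozero} and \ref{rho}, all derivatives of $\Psi$ are
bounded. Interpolation between $L^2$ and $C^k$, for a large $k$, gives
$\|\Psi\|_{C^1(\cB_x)}\le C\|\Psi\|_{L^2(\cB_x)}^{5/6}$. Therefore
\[
\psi(x)^3\le C\|\Psi\|_{L^2(\cB_x)}^{5/2}=o(1)\int_{\cB_x}|\Psi|^2 .
\]
For $y\in\cB_x$, Lemma \ref{rho} gives $w(x)\le Cw(y)+Ce^{-5m\rho(y)}$. For each $y$ the
set $\{x:y\in\cB_x\}$ has bounded volume. Fubini's theorem and \eqref{area} now prove
\eqref{i3}.

Put $G=[\sa-\se]-(C_1+1)[\phi^3]$ and $h=[|\Psi|^2+\phi^3]$. Then
$[\sa]-Ch\le G\le[\sa]$, and \eqref{i1}, \eqref{i2} give
$G'\ge ch-C[\psi^3]-Ce^{-t}$. Integrating and using \eqref{i3}, we get, with a smaller
$c>0$,
\[
[\sa](t)+c\int_t^Rh\le[\sa](R)+Ch(t)+\int_{t-1}^th+Ce^{-t}.
\]
By \eqref{liminf} we can let $R\to\infty$ along a sequence with $[\sa](R)\to0$. Hence
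$Y(t)=\int_t^\infty h$ is finite. Averaging the resulting inequality over $[t,t+1]$ gives
\[
\int_t^{t+1}[\sa]+c\,Y(t+1)\le C\big(Y(t-1)-Y(t+1)\big)+Ce^{-t}.
\]
In particular $Y(t+1)\le\frac C{C+c}Y(t-1)+e^{-t}$, so $Y$ decays exponentially. The same
is then true of $\int_t^{t+1}[\sa]$, and so of $\int_t^{t+1}[|W|^2]$.
\end{proof}

\begin{prop}\label{sharpL2}
If \eqref{liminf} holds, then on each $\cE_K$ we have $|W|+|Z|\le Ce^{-\rho/2}$ and
\[
\int_{[t,t+1]\times K}|W|^2\le Ce^{-mt}.
\]
\end{prop}

\begin{proof}
Since $\chi^{6m-1}e^{-\rho/2}\le w+e^{-3m\rho}$, Lemma \ref{rho} gives
$|\nabla w|\le Ce^{-\rho/3}(w+e^{-3m\rho})$. Thus
\begin{equation}\label{error2}
|\cR(t)|\le C\int_{\Sigma_t}w\,(|Z|+e^{-t/3})|W|^2+Ce^{-2mt}.
\end{equation}
Fix $\lambda\in(\lambda_0,m)$ and let
$f_R(t)=\exp\big(\lambda_0t+(\lambda-\lambda_0)\min\{t,R\}\big)$. Then
$f_R'/f_R\in[\lambda_0,\lambda]$. By \eqref{coercive} and \eqref{error2} there are $c>0$
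and $t_1$, independent of $R$, such that
\[
\frac d{dt}\Big(f_R\int_{\Sigma_t}w(\sa-\se)\Big)
\ge cf_R\int_{\Sigma_t}w|W|^2-Ce^{-mt}\qquad(t\ge t_1).
\]
By Proposition \ref{critical}, the differentiated quantity tends to zero along a
sequence. Integrate from $t_1$ and then let $R\to\infty$. We obtain
\begin{equation}\label{almost}
\int_\cE we^{\lambda\rho}|W|^2<\infty\qquad\text{for all }\lambda<m .
\end{equation}
The cutoff $\chi$ was arbitrary. So \eqref{almost} with $\lambda=2$ and \eqref{elliptic}
give $|W|\le Ce^{-\rho}$ on each $\cE_K$. Then \eqref{Zode} gives $|Z|\le Ce^{-\rho/2}$.

It follows from \eqref{error2} and \eqref{almost} that $e^{mt}\cR(t)$ is integrable. The
function $M(t)=e^{mt}\int_{\Sigma_t}w(\sa-\se)$ satisfies
\begin{equation}\label{Mode}
M'=e^{mt}\int_{\Sigma_t}w\big((2m-4)\sa+\sfb\big)+e^{mt}\cR .
\end{equation}
Hence $M$ is bounded below. Moreover $M'\ge M-e^{mt}|\cR|$, and $e^{-t}M$ is integrable
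by \eqref{almost}. Integrating $(e^{-t}M)'$ from $t$ to infinity gives
$M(t)\le\int_t^\infty e^{ms}|\cR(s)|\,ds$. So $M$ is bounded, and \eqref{Mode} shows that
$\int_\cE we^{m\rho}(\sa+\sfb)<\infty$. Finally,
$e^{mt}\int_{\Sigma_t}w\,\se=e^{mt}\int_{\Sigma_t}w\,\sa-M(t)$ has bounded integrals over
unit intervals. Taking $\chi=1$ on $K$ finishes the proof.
\end{proof}

\section{Pointwise estimate for the Weyl tensor}\label{secPoint}

We now pass from integral to pointwise decay, first for $n\ge5$ and then for $n=4$. On
an Einstein manifold the refined Kato inequality
$|\nabla W|^2\ge\frac{n+1}{n-1}|\nabla|W||^2$ holds where $W\ne0$ \cite{BKN,CGH}. Combined
with \eqref{laplace}, it shows that $u=|W|^{(m-2)/m}$ satisfies
\begin{equation}\label{kato}
Lu:=\Delta u+\big(2(m-2)+C_n|W|\big)u\ge0\qquad\text{where }u>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
If $W\in L^{m/2}$, replace $U$ by a relatively compact neighborhood of $K$. H\"older's
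inequality and \eqref{area} give
\[
e^{(4-m)t}\int_{\Sigma_t}|W|^2\le C\Big(\int_{\Sigma_t}|W|^{m/2}\Big)^{4/m}.
\]
So \eqref{liminf} holds in both cases, and Proposition \ref{sharpL2} applies. Choose
$\chi=1$ on $K$ and let $K'=\supp\chi$. By H\"older's inequality again,
\begin{equation}\label{uL2}
\int_{[t,t+1]\times K'}u^2\le C(e^{-mt})^{\frac{m-2}m}(e^{mt})^{\frac2m}
=Ce^{(4-m)t}\le C .
\end{equation}

On $\Omega=\{\rho>t_0,\ \chi>e^{-\rho/2}\}$ consider the barrier
\[
\varphi=w^{-1}e^{-(m-2)\rho}(1-e^{-\rho/4}).
\]
On $\Omega$ we have $w\Delta(w^{-1})=O(e^{-\rho/3})$ by Lemma \ref{rho}. Furthermore
$\nabla w\perp\nu$, $|H-m|+|W|=O(e^{-\rho/2})$, and
\[
\big(\partial_\rho^2+m\partial_\rho+2(m-2)\big)e^{-\sigma\rho}
=(\sigma-2)(\sigma-m+2)e^{-\sigma\rho}.
\]
The coefficient on the right vanishes for $\sigma=m-2$ and is at least $\frac1{16}$ for
$\sigma=m-2+\frac14$. Hence
$L\varphi\le(-\frac1{16}e^{-\rho/4}+Ce^{-\rho/3})\varphi\le0$ on $\Omega$ if $t_0$ is
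large.

On the part of $\Omega$ where $\rho\le t_0+1$ or $\chi\le2e^{-\rho/2}$, the function
$\varphi$ has a positive lower bound. Choose $\Lambda$ with $u<\Lambda\varphi$ there, and
let $v=(u/\varphi-\Lambda)_+$, extended by zero outside $\Omega$. This function is locally
Lipschitz. On $\{v>0\}$ it satisfies
$\divg(\varphi^2\nabla v)=\varphi Lu-uL\varphi\ge0$. Let $\zeta(\rho)$ be $1$ for
$\rho\le R$, $0$ for $\rho\ge2R$, and linear in between. Testing with $\zeta^2v$ and using
$\varphi v\le u$ and \eqref{uL2}, we find
\[
\int\zeta^2\varphi^2|\nabla v|^2\le4\int|\nabla\zeta|^2\varphi^2v^2\le\frac CR .
\]
Thus $\nabla v=0$. Since $v$ vanishes for $\rho\le t_0+1$, it vanishes identically. On
$\cE_K$ this says that $u\le Ce^{-(m-2)\rho}$, that is, $|W|\le Ce^{-m\rho}$. The
derivatives are estimated by \eqref{elliptic}, after enlarging $K$.
\end{proof}

Now let $X$ be as in Theorem \ref{main}. Outside $\bD$ the sectional curvature is
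negative, so the Riccati equation keeps the slices convex. Since $\Ric=-mg$, the sectional
curvature is also at least $-m$ there. Thus the exterior of $\bD$ is a convex end with
$U=\partial\bD$ compact, and $W$ is bounded. Hence $W\in L^q$ for every $q\ge p$. In case
(a) we can take $q=\frac m2$, and Theorem \ref{local} proves \eqref{decay}.

In dimension four the tensor $T$ vanishes identically. For $p=1$ we argue from
\eqref{kato} alone.

\begin{prop}\label{four}
Let $X$ be as in Theorem \ref{main}, with $n=4$ and $W\in L^1$. Then
$|\nabla^kW|\le C_ke^{-11\rho/2}$ for all $k\ge0$.
\end{prop}

\begin{proof}
Here $u=|W|^{1/3}\in L^3\cap L^\infty$. By \eqref{kato}, $\Delta u+2u\ge-Cu^4$ where
$u>0$. As $u$ is continuous and nonnegative, this holds everywhere in the sense of
distributions. Lemmas \ref{tozero} and \ref{rho} apply. For large $\rho$, \eqref{riccati}
gives $\partial_\rho|Z|^2\le-\frac72|Z|^2+C|W|^2$. Since $H\to3$ and $W\in L^2$,
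integration over the slices shows that $Z\in L^2$. Also $e^{-\rho}\in L^6$ by
\eqref{area}, so $e^{-\rho}(|Z|u+u^4)\in L^1$.

Let $I(t)=\int_{\Sigma_t}u$ and fix $2<t<R$. The function
$f(s)=\min\{e^{t-s},e^{2(t-s)}\}$ satisfies $f''+3f'+2f=-\delta_t$. Cut $f$ off on $[1,2]$
and on $[R,R+1]$, and test the inequality for $u$ against $f(\rho)$. We obtain
\[
I(t)\le Ce^t+Ce^t\int e^{-\rho}(|Z|u+u^4)+Ce^{2(t-R)}\int_R^{R+1}I .
\]
By H\"older's inequality and \eqref{area}, the last term is at most
$Ce^{2t}\|u\|_{L^3(\{\rho>R\})}$. Letting $R\to\infty$ gives $I(t)\le Ce^t$. Interpolating
with $u\in L^3$, we get $\int_{\{t<\rho<t+1\}}u^2\le Ce^{t/2}$. Hence
$e^{-\rho/3}u\in L^2$.

Fix a small $\eps>0$. For $t_0$ large we have $Le^{-11\rho/6}\le0$, $C_n|W|\le\eps$ and
$H\ge3-\eps$ on $\{\rho\ge t_0\}$. On this set let $v=(u-\Lambda e^{-11\rho/6})_+$, with
$\Lambda$ so large that $v=0$ near $\Sigma_{t_0}$. For compactly supported $\zeta$,
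\[
\frac{(3-\eps)^2}4\int\zeta^2v^2\le\int|\nabla(\zeta v)|^2
\le\int\big((2+\eps)\zeta^2+|\nabla\zeta|^2\big)v^2 .
\]
The first inequality comes from
$\int H(\zeta v)^2=-2\int\zeta v\,\partial_\rho(\zeta v)$, and the second from $Lv\ge0$ on
$\{v>0\}$. By approximation we may take $\zeta=e^{-\rho/3}$. Since $2+\frac19<\frac94$, we
get $v=0$. The proposition follows from this and \eqref{elliptic}.
\end{proof}

\section{Applications}\label{secApp}

We shall use \cite[Theorem 1.2]{HQS}. For a complete Einstein manifold with an essential
set, it says the following: if $|W|+|\nabla W|\le Ce^{-b\rho}$ for some $b>2$, then
$\bar g=(\sinh\rho)^{-2}g$ extends to a $C^{2,\alpha}$ metric up to the boundary at
infinity $\partial X$.

\begin{thm}\label{compact}
Under the assumptions of Theorem \ref{main}(a), $g$ has a smooth conformal
compactification with locally conformally flat boundary. If in addition $W\in L^1$ or
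$|W|=o(e^{-(n-1)\rho})$, then $W\equiv0$.
\end{thm}

\begin{proof}
By \eqref{decay}, $\bar g$ is $C^{2,\alpha}$ and its Weyl tensor vanishes on $\partial X$.
The boundary of a $C^2$ conformally compact Einstein manifold is umbilic. So the Gauss
equation shows that the induced metric on $\partial X$ has zero Weyl tensor.

Since $m\ge4$, the Weyl--Schouten theorem, in the low regularity form of \cite{LS},
provides $C^3$ charts of $\partial X$ in which this metric is a multiple of the Euclidean
one. The transition maps are M\"obius. They define a smooth structure in which the
conformal class contains a smooth, locally conformally flat metric $\gamma$. Choose a
$C^3$ defining function that induces $\gamma$. To do so, multiply a given one by an
extension of the conformal factor, mollified at the scale of the distance to $\partial X$.
These choices change the collar by a $C^3$ diffeomorphism, which by approximation we take
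smooth in the interior.

Now $g$ is $C^2$ conformally compact with smooth boundary metric $\gamma$. By
\cite[Theorem A]{CDLS} we can write $g=x^{-2}(dx^2+G_x)$ near infinity, with $G_0=\gamma$
and $G_x$ polyhomogeneous. By the same theorem $G_x$ is smooth up to $x=0$ if the
obstruction tensor of $\gamma$ vanishes, as it does here. This proves the first claim.

Let $P$ be the Schouten endomorphism of $\gamma$ and let
$G^0_x=\gamma((1-\frac12x^2P)^2\,\cdot,\cdot)$. The metric $x^{-2}(dx^2+G_x^0)$ is
hyperbolic \cite[Chapter 7]{FG}. The terms of order less than $m$ in the
Fefferman--Graham expansion are determined by $\gamma$, so
$G_x=G^0_x+x^m\kappa+O(x^{m+1})$ for some tensor $\kappa$. Apply \eqref{riccati} to the
distance function $-\log x$ for both metrics and subtract. This gives
\[
|W(x\partial_x,\cdot,x\partial_x,\cdot)|
=\tfrac{m(m-2)}2\,x^m|\kappa|_\gamma+O(x^{m+1}).
\]
Since $x$ is comparable to $e^{-\rho}$, either additional assumption forces $\kappa=0$. By
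\cite[Th\'eor\`eme 1]{Bi2}, two such Einstein metrics with the same $\gamma$ and the same
coefficient of $x^m$ are isometric near the boundary. So $W=0$ near infinity, and
$W\equiv0$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
By Section \ref{secPoint} and Theorem \ref{compact}, only (b) for $n=4$ remains. Then
$W\in L^1$, so Proposition \ref{four} applies and $\bar g=x^2g$ is $C^{2,\alpha}$, where
$x=1/\sinh\rho$. View $W$ as a $(1,3)$-tensor and put $Q=x^{-1}W$. By the conformal
covariance of the Bianchi equation, $Q$ is divergence free for $\bar g$. So are its
self-dual and anti-self-dual parts. Hence $Q$ is both closed and coclosed as a
$\Lambda^2$-valued $2$-form, and the Weitzenb\"ock formula gives
$|\Delta_{\bar g}Q|\le C|Q|$.

Proposition \ref{four} and Lemma \ref{rho} give
$|\bar\nabla^kQ|_{\bar g}=O(x^{5/2-k})$ for $k\le2$. Extend $\bar g$ across $\partial X$ in
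a chart, and extend $Q$ by zero. Then $Q$ is $C^2$ and
$|\bar g^{\alpha\beta}\partial_\alpha\partial_\beta Q|\le C(|Q|+|\partial Q|)$. By the
Aronszajn--Cordes unique continuation theorem, $Q=0$ near $\partial X$; see
\cite[\S17.2]{Ho}, where the Carleman estimate applies to each component. Analyticity gives
$W\equiv0$.
\end{proof}

Our last application extends \cite[Theorem 4.2]{GJS}, which assumes $n\ge6$ and
$p<\frac n2$. A \emph{static vacuum} is a complete manifold $(M^n,h)$ with a positive
function $V$ such that $\Ric_h+nh=V^{-1}\nabla^2V$ and $\Delta V=nV$.

\begin{thm}
Let $(M^n,h,V)$, $n\ge4$, be a static vacuum with an essential set $\bD$, outside which
$\langle dV,d\rho\rangle\ge0$. If $\int_MV|\Rm_h-\mathbf K|^p<\infty$ for some
$p\in(0,\frac n2]$, then
\[
|\Rm_h-\mathbf K|+|V^{-1}\nabla^2V-h|\le Ce^{-n\rho}.
\]
\end{thm}

\begin{proof}
The metric $g=V^2d\theta^2+h$ on $\mathbb S^1\times\overline{M\setminus\bD}$ is a convex
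end of dimension $n+1$. By \cite[Lemma 4.4]{GJS} and its proof,
$|W_g|^2=|\Rm_h-\mathbf K|^2+4|V^{-1}\nabla^2V-h|^2$, and the second tensor is a trace of
the first. The curvature of $h$ is bounded, because it is negative outside $\bD$ and the
scalar curvature is constant. So $W_g\in L^{n/2}$ and Theorem \ref{local} applies.
\end{proof}

\section{Examples}\label{secEx}

We first recall a metric to which Theorem \ref{main}(a) applies and which is not
hyperbolic.

\begin{example}[\cite{HM}]\label{soliton}
Let $f(r)=r^2-r^{3-n}$ for $r\ge1$, let $\theta$ have period $\frac{4\pi}{n-1}$, and let
$g_T$ be a flat metric on $T^{n-2}$. Then $f^{-1}dr^2+f\,d\theta^2+r^2g_T$ is a complete
Einstein metric on $\bR^2\times T^{n-2}$. The eigenvalues of its curvature operator are
\[
-1+\tfrac{(n-2)(n-3)}2r^{1-n},\qquad -1-\tfrac{n-3}2r^{1-n},\qquad -1+r^{1-n}.
\]
For large $r_1$ the set $\{r\le r_1\}$ is essential, and $r$ is comparable to $e^\rho$. So
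$|W|$ is comparable to $e^{-(n-1)\rho}$, and $W\in L^p$ for every $p>1$.
\end{example}

The slowly decaying metrics are obtained by the perturbation method of \cite{GL,Bi1,Le};
see \cite{BL} for its use with boundary data of low regularity. We perturb the hyperbolic
metric in infinitely many regions that are far apart.

\begin{proof}[Proof of Theorem \ref{main}(c)]
\emph{Step 1: an approximate solution.} Let $g_H=y^{-2}(dy^2+dx^2)$ on
$\{y>0\}\times\bR^m$, and let $Q=\{|x|<1,\ y<1\}$. Choose a smooth symmetric tensor $h$,
compactly supported in $\{|x|<1\}$, whose linearized Weyl tensor (Cotton tensor if $m=3$)
is not identically zero. For small $a>0$ let $\gamma_a=dx^2+ah$, with Schouten, Weyl and
Cotton tensors $P^a$, $W^a$, $\mathcal C^a$. Then $W^a\not\equiv0$ if $m\ge4$. If $m=3$,
then $W^a=0$ and $\mathcal C^a\not\equiv0$. Let $\eta$ be a cutoff supported in $[0,1)$ and
equal to $1$ near $0$, and put
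\[
k_a=y^{-2}\eta(y)(ah-y^2P^a).
\]

For any metric $g$ write $\cW(g)=\Rm_g-\mathbf K_g$. Use the frame $e_0=-y\partial_y$,
$e_i=y\bar e_i$, where $(\bar e_i)$ is $\gamma_a$-orthonormal. The Gauss, Codazzi and
Riccati equations show that $\cW=\cW(g_H+k_a)$, which vanishes outside $Q$, satisfies
\begin{equation}\label{approx}
\begin{gathered}
\cW_{ijkl}=y^2W^a_{ijkl}+O(ay^4),\qquad
\cW_{0ijk}=y^3\mathcal C^a_{ijk}+O(ay^4),\\
\cW_{0i0j}=O(ay^4),
\end{gathered}
\end{equation}
with a suitable sign convention for $\mathcal C^a$. The leading terms are trace-free. So
the tensor $\Ric+mg$ of this metric is $O(ay^4)$, and so are its covariant derivatives.

Let $a_j=\eps2^{-j}$, and let $Q_j=Q+x_j$ be disjoint horizontal translates of $Q$, to be
chosen later. Put $g_*=g_H+\sum_jk_{a_j}(\cdot-x_j)$. Let $q=\frac m2$ if $m\ge4$ and
$q=\min\{p,\frac43\}$ if $m=3$. Then $1<q\le p$ and $4q>m$. The volume element is
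comparable to $y^{-m-1}dx\,dy$. Hence $\cW(g_*)\in L^p$, and
\[
\|g_*-g_H\|_{C^{3,\alpha}}+\|\Ric_{g_*}+mg_*\|_{C^{0,\alpha}\cap L^q}\le C\eps .
\]
The norms are those of $g_H$. Here and below the constants do not depend on the $x_j$.

\emph{Step 2: the Einstein metric.} Let $\beta_g=\delta_g+\frac12d\tr_g$ be the Bianchi
operator, and consider
\[
\mathcal F(v)=\Ric_{g_*+v}+m(g_*+v)+\delta^*_{g_*+v}\beta_{g_*}v .
\]
On hyperbolic space the operator $\Delta_L+2m$ on symmetric $2$-tensors, where $\Delta_L$
is the Lichnerowicz Laplacian, is an isomorphism $W^{2,q}\to L^q$ for $1<q<\infty$
\cite[Theorem C and Proposition D]{Le}. By local elliptic estimates it is also an
isomorphism $C^{2,\alpha}\cap W^{2,q}\to C^{0,\alpha}\cap L^q$. Between these spaces, the
map $\mathcal F-\frac12(\Delta_L+2m)$ has Lipschitz constant $O(\eps+r)$ on the ball of
small radius $r$. For small $\eps$, the contraction principle gives a smooth solution of
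$\mathcal F(v)=0$ with $\|v\|_{C^{2,\alpha}\cap W^{2,q}}\le C\eps$.

The metric $g=g_*+v$ is complete and negatively curved, so its unit ball about a fixed point
is an essential set. Applying $\beta_g$ to $\mathcal F(v)=0$ shows that $\xi=\beta_{g_*}v$
satisfies $\nabla^*\nabla\xi=\Ric_g(\xi)$. As $\xi$ tends to zero at infinity, the maximum
principle gives $\xi=0$. Thus $g$ is Einstein. With $|v|_2=|v|+|\nabla v|+|\nabla^2v|$ we
have $W_g=\cW(g_*)+O(|v|_2)\in L^p$.

\emph{Step 3: a lower bound.} We claim that $\sup_{Q_j}|W_g|\ge c_j$ for numbers $c_j>0$
that do not depend on the positions of the boxes. Let $Q_j^\tau=Q_j\cap\{y>\tau\}$, a set of
finite volume. It is enough to find $\tau=\tau_j$, independent of the positions, for which
an integral norm of $W_g$ on $Q_j^\tau$ is at least $1$. If $m\ge4$, then \eqref{approx}
gives
\[
\|W_g\|_{L^{m/2}(Q_j^\tau)}\ge c\,a_j|\log\tau|^{2/m}-C,
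\]
and the claim follows.

If $m=3$, let $\mathcal C$ be the translate of $\mathcal C^{a_j}$, and consider
\[
J(\tau)=\int_{Q_j^\tau}\mathcal C_{ikl}\,(W_g)_{0ikl}\;y^{-4}\,dy\,dV_{\gamma_{a_j}} .
\]
Write $W_g=\cW(g_*)+\mathcal Lv+O(|v|_2^2)$, where $\mathcal L$ is the linearization of
$\cW$ at $g_*$. By \eqref{approx}, the first term contributes
$\|\mathcal C\|_{L^2}^2|\log\tau|+O(1)$. The last contributes $O(1)$, because $q\le2$.

In the frame $(e_\alpha)$, the coefficients of $\mathcal L$ differ by $O(y)$ from constant
$O(3)$-invariant ones. So, up to $O(y|v|_2)$, the component $(\mathcal Lv)_{0ikl}$ is an
$O(3)$-equivariant expression with constant coefficients in the $v_{\alpha\beta}$ and their
first and second frame derivatives. Since $[e_0,e_s]=-e_s$, the terms with a tangential
derivative can be written as sums of terms $e_s(f)$ with $|f|\le C|v|_2$. After an
integration by parts in $x$, they contribute $O(\int_{Q_j}y|v|_2)$. In each remaining term,
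$v$ carries at most two of the three indices $i,k,l$. By equivariance such a term contains a
Kronecker symbol in two of them, so it is orthogonal to the trace-free tensor $\mathcal C$.
Finally $\int_{Q_j}y|v|_2\le C$ by H\"older's inequality, because the exponent conjugate to
$q$ is larger than $3$. Thus $J(\tau)=\|\mathcal C\|_{L^2}^2|\log\tau|+O(1)$, which proves
the claim.

The metric $g$ is uniformly comparable to $g_H$, and the hyperbolic distance from the base
point to $Q_j$ tends to infinity with $|x_j|$. We can therefore choose the $x_j$ so that
$\omega(\rho)\le c_j/j$ on $Q_j$. Then $\sup_{Q_j}|W_g|/\omega(\rho)\ge j$ for every $j$.
\end{proof}

\end{document}
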